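\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{{}^t}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Fourfold contact and liaison classes}
\author{Claude}
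\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and first results}

The aim of this paper is to construct set--theoretic complete intersections $C\subseteq\PP^n_k$ with arbitrarily prescribed deficiency modules. The field $k$ is algebraically closed of characteristic $p\ne2$, and the main case is $p=0$.

A classical problem, usually attached to the name of Kronecker, asks whether each connected curve $C\subseteq\PP^3_k$ is the intersection of two surfaces. For irreducible $C$ this means that two surfaces $F$, $G$ have contact of some order $m$ along $C$ and meet nowhere else, so that $F\cdot G=mC$. In positive characteristic the Frobenius map yields many examples (see [Ha]). In characteristic zero the literature is mostly about restrictions on $F$ and $G$. D.~Jaffe proved that a smooth curve cut out in this way on a quartic with rational singularities is linearly normal (see [Ja]). R.~Hartshorne and C.~Polini bounded the genus of $C$ from below when $F$ has ordinary singularities (see [H--P]). For rational quartic curves see the recent paper [Dj].

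The ring of a complete intersection is Cohen--Macaulay, so a natural place to look for an obstruction is the deficiency module $H^1_*(\cI_C)$. By a theorem of P.~Rao, this module classifies the even liaison class of $C$, and up to a shift it can be any graded module of finite length (see [Rao1]). For the analogous existence results in higher dimension and codimension see [E--G], [M--N--P].

For $m=2$ there is indeed an obstruction. This is the case of self--linked curves, studied in [Gal], [Ca], [Rao3]. G.~Casnati and F.~Catanese proved in [C--C2], building on [C--C1], that these curves come from symmetric maps of vector bundles. Their modules are therefore self--dual, and they have even length (see Remark~\ref{even}). Thus most liaison classes, beginning with that of two skew lines, contain no self--linked curve.

We prove that for $m=4$ no obstruction of this kind is left, in any dimension and codimension. Let $S:=k[x_0,\dots,x_n]$.

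\begin{main}
Let $k$ be an algebraically closed field of characteristic $p\ne2$.
\begin{itemize}
\item[a)] Let $1\le r\le n-2$ and let $M_1,\dots,M_r$ be graded $S$--modules of finite length. For each sufficiently large integer $\nu$ there is an integral, locally Cohen--Macaulay subscheme $C\subseteq\PP^n_k$ of dimension $r$ such that $4C$ is a complete intersection and
\[
H^i_*(\cI_C)\cong M_i(-\nu),\qquad i=1,\dots,r.
\]
If $r=1$, then $C$ can be chosen smooth.
\item[b)] Each even liaison class of locally Cohen--Macaulay subschemes of pure codimension $2$ in $\PP^n_k$, $n\ge3$, contains an integral subscheme $C$ such that $4C$ is a complete intersection.
\end{itemize}
In particular, each curve in $\PP^3_k$ is evenly linked to a smooth irreducible curve which is the set--theoretic intersection of two surfaces.
\end{main}

The theorem does not decide whether a given curve is a set--theoretic complete intersection, so it does not solve Kronecker's problem. It shows that no invariant of the liaison class can detect a counterexample.

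The proof starts from the symmetric determinantal method of [Ca], [C--C1], [C--C2]. There a perfect pairing on a rank one sheaf on $F$ produces contact, and the same pairing forces self--duality. The new step is to let the pairing degenerate along a divisor $D\subseteq F$ lying in an auxiliary hypersurface $H$. This removes every condition on the cohomology, but now only $2C+D$ is a hypersurface section of $F$. The divisor $F\cap H$ is the sum of two symmetric determinantal divisors, one of which is $D$, and we make the two coincide. Then $2D$ is a hypersurface section too, hence so is $4C$.

The vector bundles are constructed in section 1 and the subscheme $C$ in section 2. In section 3 we prove smoothness in the case of curves, and we work out the class of two skew lines.

\subsection*{First results}
We collect here the definitions and the known results that we shall use. Curves are always locally Cohen--Macaulay of pure dimension one. We write $H^i_*(\mathcal G):=\bigoplus_jH^i(\mathcal G(j))$, and $M^*$ for the graded $k$--dual of a module $M$. A sheaf is \emph{split} if it is a direct sum of sheaves $\cO(j)$. Two locally free sheaves are \emph{stably isomorphic} if they become isomorphic after adding split summands.

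\begin{definition}
Let $C\subseteq\PP^n_k$ be integral of codimension $c$. We say that \emph{$mC$ is a complete intersection} if there are $c$ forms whose zero scheme has cycle $m[C]$.
\end{definition}

The next theorem is due to Rao (see [Rao2], and [Mi] for an exposition).

\begin{theorem}\label{rao}
Each locally Cohen--Macaulay subscheme $Y\subseteq\PP^n_k$ of pure codimension $2$ has a resolution
\[
0\longrightarrow\cN\longrightarrow\cQ\longrightarrow\cI_Y\longrightarrow0
\]
with $\cQ$ split, $\cN$ locally free and $H^1_*(\cN)=0$. Two such subschemes are evenly linked if and only if the corresponding sheaves $\cN$ are stably isomorphic up to a twist.
\end{theorem}

\begin{remark}\label{even}
Let $C\subseteq\PP^3_k$ be self--linked. By the Main Theorem and Proposition 1.6 of [C--C2], there is a resolution
\[
0\longrightarrow\cE^\vee(-a-b)\longrightarrow\cO(-b)\oplus\cE\longrightarrow\cI_C\longrightarrow0
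\]
with $\cE$ locally free and $H^2_*(\cE)=0$. Hence $H^1_*(\cI_C)$ is an extension of a shift of $H^1_*(\cE)^*$ by $H^1_*(\cE)$, and its length is even.
\end{remark}

Finally we need a standard form of Bertini's theorem, valid in every characteristic.

\begin{lemma}\label{bertini}
Let $\mathcal G$ be a coherent sheaf on $\PP^n_k$ such that $\mathcal G(-1)$ is globally generated. Let $Z$ be a smooth locally closed subvariety, $\mathcal V$ a locally free quotient of $\mathcal G|_Z$, and $s_0\in H^0(Z,\mathcal V)$. Let $\Sigma$ be a locally closed subset of the total space of $\mathcal V$, with fibres of codimension at least $c$. Then, for general $s\in H^0(\mathcal G)$, the inverse image of $\Sigma$ under $s_0+s$ has codimension at least $c$. If $\Sigma$ is smooth over $Z$, then $s_0+s$ is transversal to $\Sigma$.
\end{lemma}

\begin{proof}
The products of linear forms and sections of $\mathcal G(-1)$ span the $1$--jets of $\mathcal V$ at each point of $Z$. When $\Sigma$ is smooth over $Z$, the jets at a point which meet $\Sigma$ non--transversally have codimension greater than $\dim Z$. Both assertions follow by counting dimensions.
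\end{proof}

\section{From deficiency modules to elementary transformations}

Throughout, $X\subseteq\PP^n_k$ is a smooth complete intersection of dimension $r+2\ge3$, so that $X=\PP^n_k$ when $r=n-2$. Moreover $H:=X\cap\{q=0\}$ is a smooth hypersurface section, and $e:=\deg(q)$.

\begin{definition}\label{pair}
An \emph{elementary pair} along $H$ is an inclusion $\iota\colon\cE\to\cP$ of locally free $\cO_X$--sheaves such that $\cP$ is split and $\cB_-:=\coker(\iota)$ is a locally free $\cO_H$--sheaf whose determinant is a power of $\cO_H(1)$.
\end{definition}

In other words, $\cE$ is an elementary transformation of a split sheaf. Setting $\cB_+:=\cE/q\cP(-e)$, we have exact sequences of locally free $\cO_H$--sheaves
\[
\begin{gathered}
0\longrightarrow\cB_+\longrightarrow\cP|_H\longrightarrow\cB_-\longrightarrow0,\\
0\longrightarrow\cB_-(-e)\longrightarrow\cE|_H\longrightarrow\cB_+\longrightarrow0.
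\end{gathered}\tag{1.1.1}
\]
Hence $\det(\cB_+)$ is a power of $\cO_H(1)$ too. In suitable local bases, which we call \emph{adapted}, we have $\iota=\diag(I,qI)$. In particular $\det(\cE)$ is a power of $\cO_X(1)$.

\begin{proposition}\label{exist}
Let $K$ be a complex of graded $S$--modules of finite length, with $K^j=0$ unless $0\le j\le r$. Then there are $X$, $H$ and an elementary pair $\cE\subseteq\cP$ such that $H^j_*(\cE)\cong H^j(K)$ for $1\le j\le r+1$.
\end{proposition}

\begin{proof}
All forms of large degree annihilate $K$. Cutting out $X$ and $H$ by general such forms, we may regard $K$ as a complex over the homogeneous coordinate ring $R$ of $H$. Choose a quasi--isomorphism $L\to K$, where the $L^j$ are finitely generated graded free $R$--modules and $L^j=0$ for $j>r$.

The associated complex of sheaves $\cL$ on $H$ is exact and bounded above. Therefore $\cB_-:=\ker(\cL^1\to\cL^2)$ is locally free, it is a quotient of $\cL^0$, and its determinant is a power of $\cO_H(1)$. Let $\cP$ be split on $X$ with $\cP|_H=\cL^0$, and let $\cE$ be the kernel of $\cP\to\cB_-$. We obtain an elementary pair and an exact sequence
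\[
0\longrightarrow\cE\longrightarrow\cP\longrightarrow\cL^1\longrightarrow\dots\longrightarrow\cL^r\longrightarrow0.\tag{1.2.1}
\]
We have $H^i_*(\cP)=0$ for $0<i<r+2$, and $H^i_*(\cL^j)=0$ for $0<i<r+1$. Thus, for $j\le r+1$, the hypercohomology spectral sequence identifies $H^j_*(\cE)$ with the $j$--th cohomology of
\[
H^0_*(\cP)\longrightarrow L^1\longrightarrow\dots\longrightarrow L^r.
\]
For $j\ge1$ this is $H^j(K)$.
\end{proof}

A liaison class in $\PP^n_k$ carries more information than its deficiency modules when $n\ge4$. The next proposition takes care of this. It rests on Horrocks' correspondence between bundles and complexes with cohomology of finite length (see [Ho], [Wa]).

\begin{proposition}\label{stable}
Let $\cN$ be locally free on $X=\PP^n_k$, $n\ge3$, with $H^1_*(\cN)=0$. Then there is an elementary pair $\cE\subseteq\cP$ such that $\cE$ is stably isomorphic to $\cN^\vee$.
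\end{proposition}

\begin{proof}
The module $H^0_*(\cN)$ has depth at least $3$, so it has a free resolution of length at most $r=n-2$. The dual complex $T$ gives an exact sequence
\[
0\longrightarrow\cN^\vee\longrightarrow\mathcal T^0\longrightarrow\dots\longrightarrow\mathcal T^r\longrightarrow0\tag{1.3.1}
\]
with split $\mathcal T^j$. As above, $H^j_*(\cN^\vee)=H^j(T)$ for $j\le n-1$.

Let $K:=T/T_{\ge l}$, where $T_{\ge l}$ is the subcomplex of elements of degree at least $l$. For large $l$, the map $T\to K$ is an isomorphism on $H^j$ for all $j\ge1$. Apply the construction of Proposition~\ref{exist} to $K$. Since $T$ is a bounded complex of free modules, $T\to K$ lifts up to homotopy to a map $T\to L$, and $T^0\to L^0$ lifts to $H^0_*(\cP)$. We get a map from (1.3.1) to (1.2.1). Its first component $\cN^\vee\to\cE$ is an isomorphism on $H^j_*$ for $1\le j\le n-1$.

Add a split sheaf $\cQ$ so that $\cN^\vee\oplus\cQ\to\cE$ is surjective on $H^0_*$. The kernel $\cQ'$ is locally free and has no intermediate cohomology, so it is split by Horrocks' criterion. Finally $H^{n-1}_*(\cE)=0$, so $\operatorname{Ext}^1(\cE,\cQ')=0$ by Serre duality. Hence $\cN^\vee\oplus\cQ\cong\cE\oplus\cQ'$.
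\end{proof}

\section{From elementary transformations to fourfold contact}

Fix an elementary pair $\iota\colon\cE\to\cP$.

\begin{definition}\label{sym}
A map $\varphi\colon\cP^\vee(-d)\to\cE$ is \emph{$\iota$--symmetric} if $\iota\circ\varphi$ is symmetric. We denote the sheaf of such maps by $\cS(d)$.
\end{definition}

In adapted bases the $\iota$--symmetric maps are exactly the matrices
\[
\varphi=\begin{pmatrix}\alpha_+&q\beta\\ \tr\beta&\alpha_-\end{pmatrix},\qquad \tr\alpha_\pm=\alpha_\pm.\tag{2.1.1}
\]
Hence $\varphi|_H$ respects the filtrations given by (1.1.1). It induces two symmetric maps on $H$, for which we use the same letters:
\[
\alpha_+\colon\cB_+^\vee(-d)\longrightarrow\cB_+,\qquad\alpha_-\colon\cB_-^\vee(-d)\longrightarrow\cB_-(-e).
\]
By (2.1.1) we have an exact sequence, which defines $\cS'$,
\[
0\longrightarrow\cS'(d)\longrightarrow\cS(d)\longrightarrow(\Sym^2\cB_+)(d)\oplus(\Sym^2\cB_-)(d-e)\longrightarrow0.\tag{2.1.2}
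\]
Outside $H$ both $\cS$ and $\cS'$ coincide with $\Sym^2\cP$.

\begin{definition}\label{bal}
An $\iota$--symmetric map $\varphi$ is \emph{balanced} if $\det(\alpha_+)$ and $\det(\alpha_-)$ define the same reduced divisor $D$ on $H$.
\end{definition}

The key point is that balanced maps exist after adding split summands. We produce them by bordering two symmetric matrices, a classical device in the theory of contact (cf.\ [Ca]).

\begin{proposition}\label{balance}
After adding split summands to $\cE$ and $\cP$, there are an integer $d$ and a balanced map $\varphi_0\in H^0(\cS(d))$ such that $\cS'(d-1)$ is globally generated. If $r=1$, we may also assume that $D$ is smooth.
\end{proposition}

\begin{proof}
We use two operations on the pair. The first adds the identity of $\cO_X(m_+)$, hence adds $\cO_H(m_+)$ to $\cB_+$. The second adds $q\colon\cO_X(m_--e)\to\cO_X(m_-)$, hence adds $\cO_H(m_-)$ to $\cB_-$. Applying them once, we may assume from the start that $\cB_+$ and $\cB_-$ are non--zero.

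We shall perform both operations once more. By (2.1.1), this replaces $\cS'$ by
\[
\begin{aligned}
\cS'&\oplus\cP(m_+-e)\oplus\cE(m_--e)\\
&\oplus\cO_X(2m_+-e)\oplus\cO_X(m_++m_--e)\oplus\cO_X(2m_--2e).
\end{aligned}\tag{2.3.1}
\]
Fix a large $d$ such that, for all $m_\pm\ge0$, the sheaf (2.3.1) twisted by $d-1$ is globally generated and its twist by $d$ has $H^1=0$. We require also that $(\Sym^2\cB_+)(d-1)$ and $(\Sym^2\cB_-)(d-e-1)$ be globally generated.

Set $d_+:=d$ and $d_-:=d-e$. Choose general sections $\alpha^0_\pm$ of $(\Sym^2\cB_\pm)(d_\pm)$, and let $a_\pm:=\det(\alpha^0_\pm)\in H^0(\cO_H(n_\pm))$. Here $n_\pm>0$, and $n_\pm\equiv d_\pm\operatorname{rk}(\cB_\pm)$ modulo $2$. By further preliminary operations, made before the choice of $d$, we may assume that both ranks are odd. Then $n_\pm+d_\pm$ is even.

Symmetric matrices of corank at least $2$ have codimension $3$. By Lemma~\ref{bertini}, the divisors $D_\pm:=\{a_\pm=0\}$ are reduced and have no common component. If $r=1$, they are smooth curves meeting transversally. In that case they are also irreducible and do meet, because they are ample.

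Let $l$ be a large even integer and set $m_\pm:=(l-n_\pm-d_\pm)/2\ge0$. On $\cB_\pm\oplus\cO_H(m_\pm)$ consider the symmetric maps
\[
\alpha_\pm:=\begin{pmatrix}\alpha^0_\pm&\lambda_\pm\\ \tr\lambda_\pm&u_\pm\end{pmatrix},\qquad
\lambda_\pm\in H^0(\cB_\pm(m_\pm+d_\pm)),\quad u_\pm\in H^0(\cO_H(l-n_\pm)).
\]
Their determinants are sections of $\cO_H(l)$, namely
\[
\det(\alpha_\pm)=u_\pm a_\pm-\gamma_\pm,\qquad\gamma_\pm:=\tr\lambda_\pm\adj(\alpha^0_\pm)\lambda_\pm.\tag{2.3.2}
\]

If $r\ge2$, take $\lambda_\pm=0$ and $u_\pm=wa_\mp$, with $w$ general of degree $l-n_+-n_-$. Both determinants equal $wa_+a_-$, which defines a reduced divisor.

Now let $r=1$. At each point of the finite set $\Delta:=D_+\cap D_-$, the symmetric matrices $\adj(\alpha^0_\pm)$ have rank one. Since $l$ is large, the values of $\lambda_\pm$ on $\Delta$ can be prescribed. We choose them so that $\gamma_+=\gamma_-\ne0$ at each point of $\Delta$. Then $-\gamma_+|_{D_+}$ and $-\gamma_-|_{D_-}$ glue to a section on the nodal curve $D_+\cup D_-$. This section lifts to some $\delta_0\in H^0(\cO_H(l))$, because $H^1_*(\cO_H)=0$. Put
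\[
\delta:=\delta_0+wa_+a_-
\]
with $w$ general of degree $l-n_+-n_-$.

The curve $D:=\{\delta=0\}$ is smooth outside $D_+\cup D_-$ by Lemma~\ref{bertini}. It meets $D_+\cup D_-$ in a finite set which is disjoint from $\Delta$ and independent of $w$. At these points the differential of $a_+a_-$ is non--zero, so $D$ is smooth there too for general $w$. Finally $\delta+\gamma_\pm$ vanishes on $D_\pm$, so it can be written as $u_\pm a_\pm$. By (2.3.2), both determinants equal $\delta$.

In either case $(\alpha_+,\alpha_-)$ lifts to a map $\varphi_0$, by (2.1.2) for the enlarged pair and the choice of $d$.
\end{proof}

From now on $\varphi_0$ is balanced and $\cS'(d-1)$ is globally generated. Let $t$ be an integer such that $\cE(t-1)$ is globally generated. Choose general elements
\[
\varphi\in\varphi_0+H^0(\cS'(d)),\qquad\xi\in H^0(\cE(t)).
\]
The map $\varphi$ is balanced, with the same divisor $D$ as $\varphi_0$. We set
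\[
f:=\det(\varphi)\in H^0(\cO_X(s)),\qquad h:=\langle\iota\xi,\adj(\varphi)\xi\rangle\in H^0(\cO_X(s-d+2t)).
\]
The degree $s$ does not depend on $t$. Let $F:=\{f=0\}\subseteq X$, and let $C\subseteq F$ be the subscheme defined by the maximal minors of
\[
(\varphi,\xi)\colon\cP^\vee(-d)\oplus\cO_X(-t)\longrightarrow\cE.
\]
By (2.1.1), $f|_H=\det(\alpha_+)\det(\alpha_-)$. In particular $f\ne0$, and $F\cap H$ is supported on $D$.

Let $D^\circ$ be the smooth locus of $D$. On $D^\circ$ both $\alpha_+$ and $\alpha_-$ have corank one, so their kernels and cokernels are invertible sheaves. We define two sections of invertible sheaves on $D^\circ$:
\begin{itemize}
\item the connecting map $\overline\beta\colon\ker(\alpha_+)\to\coker(\alpha_-)$ induced by $\varphi|_{D^\circ}$;
\item the image $\overline\xi$ of $\xi$ in $\coker(\alpha_+)(t)$.
\end{itemize}

\begin{lemma}\label{local}
The sections $\overline\beta$ and $\overline\xi$ vanish on smooth divisors of $D^\circ$ which meet in codimension $2$. Near each point of $D^\circ$, the matrix $(\varphi,\xi)$ is equivalent to the direct sum of an identity matrix and of
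\[
\begin{pmatrix}a&qb&\xi_1\\ b&c&\xi_2\end{pmatrix}.\tag{2.4.1}
\]
Here $a|_H$ and $c|_H$ are local equations of $D$, while $b|_D$ and $\xi_1|_D$ represent $\overline\beta$ and $\overline\xi$. Up to units,
\[
f=ac-qb^2,\qquad h\equiv c\,\xi_1^2\mod(q,ac).\tag{2.4.2}
\]
\end{lemma}

\begin{proof}
The block $\beta$ of a local section of $\cS'(d)$ is arbitrary. So $\cS'(d)\oplus\cE(t)$ surjects onto the rank two sheaf in which $(\overline\beta,\overline\xi)$ takes values. The first assertion follows from Lemma~\ref{bertini}.

Changing bases separately in the two blocks of (2.1.1), we may assume that $\alpha_\pm=\diag(\alpha'_\pm,\epsilon_\pm)$ with $\alpha'_\pm$ invertible. Then, modulo $q$,
\[
\varphi\equiv\begin{pmatrix}
\alpha'_+&0&0&0\\
0&\epsilon_+&0&0\\
\ast&\ast&\alpha'_-&0\\
\ast&b_0&0&\epsilon_-
\end{pmatrix},
\]
where $b_0$ represents $\overline\beta$. The submatrix formed by the first and third block rows and columns is invertible. Take its Schur complement in $(\varphi,\xi)$. Modulo $q$ this does not alter $\epsilon_\pm$, $b_0$, or the entry of $\xi$ in the second row. The Schur complement in $\iota\varphi$ is symmetric, and it is $\diag(1,q)$ times the one in $\varphi$. This gives (2.4.1) and the formula for $f$.

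Finally, let $\xi_+$ be the first block of $\xi$ in adapted bases. Since $\iota\equiv\diag(I,0)$ modulo $q$, we have
\[
h\equiv\det(\alpha_-)\,\tr\xi_+\adj(\alpha_+)\xi_+\mod q.
\]
The formula for $h$ follows.
\end{proof}

\begin{proposition}\label{integral}
The hypersurface $F\subseteq X$ is integral and normal. The subscheme $C$ is integral and locally Cohen--Macaulay of dimension $r$, and there is an exact sequence
\[
0\longrightarrow\cE^\vee\longrightarrow\cP(d)\oplus\cO_X(t)\longrightarrow\cI_{C/X}(s+t)\longrightarrow0.\tag{2.5.1}
\]
\end{proposition}

\begin{proof}
On $X\setminus H$ we may identify $\cE$ with $\cP$, and $\varphi$ with a symmetric map. By Lemma~\ref{bertini}, $F$ is smooth on the open subset $F^\circ\subseteq F\setminus H$ where $\varphi$ has corank one, and the rest of $F\setminus H$ has codimension at least $3$ in $X$. At the generic points of $D$ the function $b$ is a unit, so $F$ is smooth there by (2.4.2). Thus $F$ is a complete intersection of dimension $r+1\ge2$ which is smooth in codimension one. It is therefore normal and connected, hence integral.

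Consider the space of pairs $(\sigma,\eta)$ consisting of a symmetric matrix and a column. If $v\ne0$, the linear map $(\sigma,\eta)\mapsto\tr v(\sigma,\eta)$ is surjective. It follows that, along the pairs of corank one, the maximal minors define a smooth subvariety of codimension $2$. The pairs of corank at least $2$ have codimension $3+2=5$. By Lemma~\ref{bertini}, $C\setminus H$ is generically smooth of codimension $2$.

By (2.4.1), the set $C\cap D^\circ$ is given by $\overline\beta\,\overline\xi=0$. Hence $C\cap H$ has codimension at least $3$ in $X$. Each component of $C$ has codimension at most $2$, so none of them lies in $H$. By the Hilbert--Burch theorem (see [Ei], Theorem 20.15), $C$ is locally Cohen--Macaulay and (2.5.1) is exact. Being generically reduced, $C$ is reduced.

The subset $C\cap F^\circ$ is dense in $C$. It is the zero locus of the image of $\xi$ in the invertible sheaf $\coker(\varphi)(t)|_{F^\circ}$. As $\cE(t-1)$ is globally generated, the sections of $\cE(t)$ define an immersion of $F^\circ$ into a projective space, and $C\cap F^\circ$ is a general hyperplane section. Since $\dim F^\circ\ge2$, it is non--empty and irreducible (see [Jou], Th\'eor\`eme 6.3).
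\end{proof}

\begin{theorem}\label{contact}
There is a form $g$ of degree $2(s-d+2t)-e$ whose divisor on $F$ is $4C$. In particular $4C$ is a complete intersection.
\end{theorem}

\begin{proof}
We compute the divisors of $h$ and $q$ on the normal variety $F$.

Near a point of $F^\circ$ we can write $\iota\varphi=\diag(\sigma,\epsilon)$, where $\sigma$ is invertible and $\epsilon$ is a local equation of $F$. Let $\eta$ be the last entry of $\iota\xi$. On $F$ the subscheme $C$ has equation $\eta=0$, and $h$ is a unit times $\eta^2$. So $\dv(h)=2C$ on $F\setminus H$.

At the generic point of a component of $D$, the functions $b$ and $\xi_1$ are units. The maximal ideal of the local ring of $F$ is $(q,a)=(q,c)$, and $qb^2=ac$ in this ring. Therefore $a$ and $c$ have order one and $q$ has order two. By (2.4.2), $h$ has order one. We conclude that
\[
\dv(h)=2C+D,\qquad\dv(q)=2D.
\]
Thus the rational section $h^2/q$ has divisor $4C$. It is regular because $F$ is normal, and it is the restriction of a form $g$ because $F$ is a complete intersection. The equations of $X$, together with $g$ and a form lifting $f$, define a scheme with cycle $4[C]$.
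\end{proof}

\begin{proof}[Proof of the Main Theorem]
For a), apply Proposition~\ref{exist} to the complex with zero differentials and terms $K^j:=M_{r+1-j}^*$, $1\le j\le r$. Then apply Proposition~\ref{balance}, which does not change the intermediate cohomology of $\cE$. For each large $t$, Proposition~\ref{integral} and Theorem~\ref{contact} give an integral, locally Cohen--Macaulay $C$ such that $4C$ is a complete intersection.

Write $\omega_X=\cO_X(\kappa)$. For $1\le i\le r$, sequence (2.5.1) and Serre duality on $X$ yield isomorphisms of graded $S$--modules
\[
H^i_*(\cI_C)\cong H^i_*(\cI_{C/X})\cong H^{i+1}_*(\cE^\vee)(-s-t)\cong H^{r+1-i}_*(\cE)^*(-\kappa-s-t).
\]
The last module is $M_i(-\nu)$ with $\nu=\kappa+s+t$, and each large $\nu$ occurs. Smoothness for $r=1$ is proved in Proposition~\ref{smooth} below.

For b), let $\cN$ correspond to the given class as in Theorem~\ref{rao}, and use Proposition~\ref{stable} in place of Proposition~\ref{exist}. Then $\cE^\vee$ is stably isomorphic to $\cN$. By (2.5.1) and Theorem~\ref{rao}, $C$ belongs to the given class.
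\end{proof}

\section{Fourfold contact along smooth curves}

In this section $r=1$. By Proposition~\ref{balance} we may assume that $D$ is a smooth curve.

\begin{proposition}\label{smooth}
If $r=1$ and $D$ is smooth, then $C$ is smooth.
\end{proposition}

\begin{proof}
Outside $H$ this was shown in the proof of Proposition~\ref{integral}, since a locus of codimension $5$ in a threefold is empty.

Let $x\in C\cap H$. By Lemma~\ref{local}, the ideal of $C$ at $x$ is generated by
\[
m_1:=ac-qb^2,\qquad m_2:=a\xi_2-b\xi_1,\qquad m_3:=qb\xi_2-c\xi_1.
\]
The differentials $dq$, $da$, $dc$ at $x$ are non--zero, and they vanish on the tangent line $T_xD$. Exactly one of $b$, $\xi_1$ vanishes at $x$, and its differential does not vanish on $T_xD$.

If $\xi_1(x)=0$, then $dm_1=-b^2dq$ and $dm_2=\xi_2\,da-b\,d\xi_1$ are independent. If $b(x)=0$, then $dm_3=-\xi_1dc$ and $dm_2=\xi_2\,da-\xi_1db$ are independent. In both cases the tangent space of $C$ at $x$ has dimension one.
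\end{proof}

We now carry out the construction in the simplest class which contains no self--linked curve.

\begin{example}
Let $X=\PP^3_k$ and $q=x_0$. Let $\cP:=\cO^3$, and let $\cE$ be the kernel of
\[
(x_1,x_2,x_3)\colon\cO^3\longrightarrow\cO_H(1).
\]
Then $\cE\cong\Omega^1_{\PP^3}(1)$, $\cB_-=\cO_H(1)$ and $\cB_+=\Omega^1_H(1)$. Take $d=3$.

The sheaf $\cS'(1)$ is the kernel of $\Sym^2\cP=\cO^6\to\cO_H(2)$. This map is bijective on global sections, from which one sees that the kernel is $1$--regular. Hence $\cS'(2)$ is globally generated and $H^1(\cS'(3))=0$.

The sheaf $(\Sym^2\cB_+)(2)$ is globally generated, so the determinant of a general $\alpha_+$ defines a smooth plane quartic $D$. On the other hand, $\alpha_-$ is just a section of $\cO_H(4)$. We can therefore take $\alpha_-:=\det(\alpha_+)$, and no bordering is needed.

Here $s=8$. For each $t\ge2$ we obtain a smooth irreducible curve $C$ of degree $8t+18$, with resolution
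\[
0\longrightarrow T_{\PP^3}(-t-9)\longrightarrow\cO(-t-5)^3\oplus\cO(-8)\longrightarrow\cI_C\longrightarrow0.
\]
The cycle $4C$ is the intersection of an octic with a surface of degree $4t+9$. The module $H^1_*(\cI_C)$ has length one, so $C$ is evenly linked to two skew lines. By Remark~\ref{even}, no curve in this class is self--linked.
\end{example}

\begin{remark}
Let $m$ be the least integer such that each even liaison class in $\PP^3_k$ contains a smooth irreducible curve $C$ for which $mC$ is a complete intersection. By Remark~\ref{even} and the Main Theorem, $m$ is $3$ or $4$. We do not know which of the two values is the right one.
\end{remark}

\end{document}
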